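# The computational cost of optimal classification rates under the margin assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an aggregate that is computable in polynomial time and attains the minimax rates of Mammen and Tsybakov for smooth decision boundaries, without knowing the smoothness or the margin parameter. We then show that, for statistical query procedures, the degree of the polynomial has to grow exponentially with the dimension. Under a uniform design, we identify the slower rate that cheaper procedures can reach, and we attain it in time $O(n\log n)$.

## 1. Introduction

We observe $n$ independent copies of a pair $(X,Y)$ with law $\pi$ on $[0,1]^d\times\{-1,1\}$, where $d\ge2$. Write $P^X$ for the law of $X$, put $r(x)=\mathbb E[Y|X=x]$, and agree that $\operatorname{sign}(0)=1$. A **prediction rule** $f:[0,1]^d\to\{-1,1\}$ has risk $R(f)=\mathbb P(Y\ne f(X))$. The **Bayes rule** $f^*=\operatorname{sign}r$ has the smallest risk $R^*$, and
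$$R(f)-R^*=\mathbb E\big[|r(X)|\mathbf 1_{f(X)\neq f^*(X)}\big].$$

**(MA) Margin assumption.** The law $\pi$ satisfies MA($\kappa$), $\kappa\ge1$, with constant $c_0$ if, for every prediction rule $f$,
$$2P^X(f\ne f^*)\le c_0\,(R(f)-R^*)^{1/\kappa}.$$

The benchmark model for this assumption is that of boundary fragments. For $\gamma\ge1$, let $\Sigma_d(\gamma,L)$ be the Hölder ball on $[0,1]^d$. Its elements have derivatives up to order $\lceil\gamma\rceil-1$ bounded by $L$, and those of top order are $(\gamma-\lceil\gamma\rceil+1)$-Hölder with constant $L$. Put
$$m=d-1,\qquad \rho=m/\gamma,\qquad x=(x',x_d),$$
and fix $L\ge1$, $A\ge2$, $c_0\ge8$. The class $\mathcal P(\gamma,\kappa)$ consists of the laws such that:

- MA($\kappa$) holds and $P^X$ has a density bounded by $A$;
- $f^*(x)=\operatorname{sign}(x_d-g(x'))$ a.s., for some $g\in\Sigma_m(\gamma,L)$ with values in $[1/4,3/4]$.

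We write $\mathcal P^u(\gamma,\kappa)$ for the subclass where $P^X$ is uniform. On both classes the minimax excess risk is of order
$$\psi_n=\begin{cases}n^{-\kappa/(2\kappa+\rho-1)},&\rho<1,\\ n^{-1/(1+\rho)},&\rho\ge1,\end{cases}$$
up to a logarithm when $\rho=1$ (Mammen and Tsybakov [19], Tsybakov [22]; see also Remark 1). For $\rho<1$ this is faster than $n^{-1/2}$.

The unknown parameters are no longer a statistical obstacle. Adaptive classifiers were given by Tsybakov [22] and by Tsybakov and van de Geer [23], and Lecué [18] found the optimal price of aggregation under MA($\kappa$). Hanneke, Wang and Xu [14] recently settled the rates for VC classes. But aggregation needs good candidates. In the model above, the known candidates minimize a nonconvex criterion over exponentially large nets, over wavelet expansions [23] or over neural networks [16].

Computable classifiers cover other situations. The dyadic trees of Scott and Nowak [21] are nearly optimal for Lipschitz or rougher boundaries, and those of Binev *et al.* [4] exploit smoothness of $r$. One can also fit a polynomial in each cell of a partition [20]. The usual bias–variance bound then has exponent $\kappa/(2\kappa+\kappa\rho-1)$, which is not optimal when $\kappa>1$. This loss disappears if $|r|$ is also assumed to be small near the boundary, as in [6]. To our knowledge, no polynomial-time classifier was known to attain $\psi_n$ under MA($\kappa$) alone when $\kappa>1$ and $\rho<1$.

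We show that such a classifier exists, and we study how expensive it has to be. Let $k\ge\max(1,\gamma-1)$ be an integer and $K=\binom{d+k}{k}$.

1. One classifier, computable in time $n^{O(K)}$, attains $\psi_n$ for all $\kappa\geq1$ and $1\le\gamma\le k+1$. There is no logarithmic loss unless $\rho=1$. The result extends to closed smooth surfaces and to convex sets.
2. For $\gamma$ between an absolute constant and $2m$, and $k=\lceil\gamma\rceil-1$, a statistical query procedure needs $n^{K^{\Omega(1)}}$ queries to attain $\psi_n$. For $\gamma=d$, the upper and lower bounds are both of the form $n^{2^{\Theta(d)}}$.
3. Under a uniform design, time $O(n\log n)$ suffices for the exponent $1/(2\kappa+\rho-1)$. In large dimension, $n^{2^{cd}}$ statistical queries cannot substantially improve on it. For $\rho<1$, the computational constraint thus divides the minimax exponent by $\kappa$.

The lower bounds are unconditional, but they concern the statistical query model and not arbitrary algorithms.

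Section 2 defines the procedures. Section 3 gives the oracle inequality and the polynomial-time rates. Section 4 gives the lower bounds and the fast classifier. All proofs are in Section 5.

## 2. Definitions and procedures

We denote by $P$ and $P_n$ integration against $\pi$ and the empirical measure, and by $R_n$ the empirical risk. Constants $c,C>0$ may change from line to line. They may depend on the fixed parameters, including $d$, but not on $n$ or $\pi$. Time is the number of arithmetic operations and comparisons.

### 2.1. Labelled trees

Fix $k\ge1$ and $K=\binom{d+k}k$. The dyadic cubes of depth $j$ have side $h=2^{-j}$ and partition $[0,1]^d$. For such a cube $Q$, with lower corner $a_Q$, and for $z\in\mathbb R^K$, put
$$p_{Q,z}(x)=\sum_{|\alpha|\le k}z_\alpha\big((x-a_Q)/h\big)^\alpha .$$
If $Q^-$ is the parent of $Q$, let $M_Q$ be the matrix such that $p_{Q,M_Qz}=p_{Q^-,z}$.

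A **labelled tree** $T$ is a set of dyadic cubes that contains the root $[0,1]^d$ and all ancestors of its elements, together with labels $z_Q\in\mathbb Z^K$. Its rule is $f_T(x)=\operatorname{sign}p_{Q,z_Q}(x)$, where $Q$ is the smallest cube of $T$ containing $x$. Each node has a **disagreement set** and a **code length**:
$$\Delta_Q=\{x\in Q:\operatorname{sign}p_{Q,z_Q}(x)\ne\operatorname{sign}p_{Q^-,z_{Q^-}}(x)\},$$
$$H_Q=K+k+2+2^d+\min_{i=0,\dots,k+1}\|z_Q-2^iM_Qz_{Q^-}\|_1 .$$
At the root, the parent polynomial is taken to be zero. A node is cheap when its polynomial is a small correction of its parent's, written with a few more binary digits.

### 2.2. Aggregation procedures

Let $n\ge64$, and let $\Lambda_n$ be the set of powers of two in $[n^{-1/2},1/8]$. For $\lambda\in\Lambda_n$, a **$\lambda$-chain** is a labelled tree of depth at most $\log_2n$, with $\|z_Q\|_\infty\le n$, whose nodes also carry numbers $\lambda_Q\in\Lambda_n$. We require that $\lambda_Q=\lambda$ at the root and $\lambda_Q\ge\lambda_{Q^-}$ elsewhere. Its penalty is
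$$\operatorname{pen}_n(T)=3\sum_{Q:\lambda_Q>\lambda}\lambda_QP_n(\Delta_Q)+2\sum_{Q\in T}\frac{H_Q}{n\lambda_Q}.$$
We write $\operatorname{pen}(T)$ for its expectation.

The **chained ERM** $\hat f_\lambda$ is the rule of a $\lambda$-chain that minimizes $R_n(f_T)+\operatorname{pen}_n(T)$.

The **adaptive aggregate** $\tilde f_n$ is obtained by computing all the chained ERMs on one half of the sample, and keeping one with least empirical risk on the other half. Its only parameter is $k$.

The penalty combines code lengths with chaining, an idea due to Audibert and Bousquet [2]. Multiscale coding of polynomial boundaries appears in the surflets of [8]. Chaining was made algorithmic for online learning, with convex or Lipschitz losses, in [13] and [7]. The point here is that, for the classification loss and under MA($\kappa$), the whole chaining bound can be written as a sum over the edges of one tree.

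### 2.3. Statistical queries

A **statistical query (SQ) procedure** [15] does not see the sample. It submits measurable functions $q(x,y)\in[0,1]$, adaptively and possibly at random. For each of them it receives an arbitrary number within
$$\tau_n(q)=\max\Big(\frac1n,\sqrt{\frac{\operatorname{Var}_\pi q}{n}}\Big)$$
of $Pq$. It then outputs a prediction rule. Its risk is the worst one over admissible answers. The tolerance is the accuracy of a sample mean, and is at most that of the oracle VSTAT($n$) of [12]. Only the number of queries is restricted.

## 3. Optimal rates in polynomial time

The first result holds for every law $\pi$.

**Theorem 1 (Oracle inequality).** *For every $\lambda\in\Lambda_n$ and every $\lambda$-chain $T$,*
$$\mathbb E R(\hat f_\lambda)\le R(f_T)+\operatorname{pen}(T)+\frac6{n\lambda}+2\lambda\,\mathbb E P^X(\hat f_\lambda\ne f^*).$$
*All the $\hat f_\lambda$, and $\tilde f_n$, can be computed exactly in time $Cn^{2K+d+2}$.*

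**Definition 1.** A rule $f$ is **$(\gamma,B)$-regular** for $P^X$ if there is a labelled tree $T$, possibly infinite, such that for all $j\ge0$,
$$\sum_{\operatorname{depth}Q=j}H_Q\le B2^{jm},\qquad \max_{\operatorname{depth}Q=j}\|z_Q\|_\infty\le B2^{j\gamma},\qquad P^X(f_{T^j}\ne f)\le B2^{-j\gamma}.$$
Here $T^j$ is the part of $T$ of depth at most $j$.

**Proposition 1.** *Let $P^X$ have a density bounded by $A$.*

*(i) Let $1\le\gamma\le k+1$ and $F\in\Sigma_d(\gamma,L)$, with $\operatorname{vol}\{|F|\le u\}\le Lu$ for all $u>0$. Then $\operatorname{sign}F$ is $(\gamma,B)$-regular, with $B=B(d,k,\gamma,L,A)$.*

*(ii) Let $G\subset[0,1]^d$ be convex and contain a ball of radius $r_0$. Then $\pm(2\mathbf 1_G-1)$ is $(2,B)$-regular, with $B=B(d,k,r_0,A)$.*

Part (i) covers boundary fragments, with $F(x)=x_d-g(x')$ and $L+1$ in place of $L$. It also covers smooth hypersurfaces of any topology that are nondegenerate level sets.

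**Theorem 2 (Rates).** *Let $\gamma\geq1$, $\rho=m/\gamma$ and $n\ge128$.*

*(i) Let $\lambda=\min\Lambda_n$. For every $\pi$ and every rule $f$ that is $(\gamma,B)$-regular for $P^X$,*
$$\mathbb ER(\hat f_\lambda)\le R(f)+C\begin{cases}n^{-1/2},&\rho<1,\\ n^{-1/2}\log n,&\rho=1,\\ n^{-1/(1+\rho)},&\rho>1.\end{cases}$$

*(ii) If $\pi$ satisfies MA($\kappa$) and $f^*$ is $(\gamma,B)$-regular, then*
$$\mathbb ER(\tilde f_n)-R^*\le C\psi_n,$$
*with an additional factor $\log n$ if $\rho=1$.*

In particular, $\tilde f_n$ is minimax on all the classes $\mathcal P(\gamma,\kappa)$ with $\kappa\ge1$, $1\le\gamma\le k+1$ and $\gamma\neq m$, simultaneously. Part (i) is an exact oracle inequality that assumes nothing about $r$.

For convex decision sets, $k=1$ gives the rate $n^{-2\kappa/(4\kappa-1)}$ when $d=2$, and $n^{-2/(d+1)}$ when $d\ge4$. The latter is the exponent known from convex set estimation [5]. For convex regression, efficient nearly optimal estimators were found by Kur and Putterman [17], who also use potential theory.

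## 4. Optimal rates under a computational constraint

We first note that the chained ERM can be run with statistical queries.

**Proposition 2.** *The bound of Theorem 2(i) is attained by an SQ procedure that makes at most $Cn^{2K+d}$ queries.*

The next theorem shows that a very large exponent cannot be avoided.

**Theorem 3 (Lower bound).** *Let $\gamma,\kappa\ge1$, and let $b\ge10$ and $l\ge2$ be integers with $2b(l+1)\le d-1$. There is $c>0$ such that, for all large $n$, the output $\bar f$ of any SQ procedure making at most $n^{b^l/20}$ queries satisfies*
$$\sup_{\pi\in\mathcal P(\gamma,\kappa)}\mathbb ER(\bar f)-R^*\ge c\,n^{-9/b},\tag{1}$$
$$\sup_{\pi\in\mathcal P^u(\gamma,\kappa)}\mathbb ER(\bar f)-R^*\ge c\,(n\log^2n)^{-1/(2\kappa+\rho-1)}\,n^{-9/b}.\tag{2}$$
*Inequality (1) holds even if $P^X$ is known, $|r(X)|\ge1/4$ a.s., and $g$ is infinitely differentiable.*

For example, take $b=20$ and $d\ge121$. With $n^{20^{\lfloor (d-1)/40\rfloor-2}}$ queries, the excess risk cannot be brought below order $n^{-0.45}$, however smooth the boundary is. For $\gamma=d$, Proposition 2 reaches $n^{-1/2}$ with $n^{O(4^d)}$ queries, and Theorem 2 reaches $\psi_n$ in time $n^{O(4^d)}$. A similar comparison holds over a wide range of smoothness.

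**Corollary 1.** *There are absolute constants $\gamma_0,c_*>0$ with the following property. Let $\gamma_0\le\gamma\le2m$, $\kappa\geq1$, $k=\lceil\gamma\rceil-1$ and $K=\binom{d+k}k$. No SQ procedure making at most $n^{K^{c_*}}$ queries attains $\psi_n$ on $\mathcal P(\gamma,\kappa)$, even up to powers of $\log n$.*

Hiding a structure by matching moments is the method of [10], and it was applied to bounded label noise in [9]. In those works the dimension grows and a direction is hidden. Here the dimension is fixed, and we hide a thin neighbourhood of an algebraic hypersurface. This is what produces the exponent $b^l$.

The first factor in (2) is attained by a very cheap procedure.

**Theorem 4.** *Given $\gamma,\kappa,L,c_0$, there is a classifier $\check f_n$, computable in time $Cn\log n$ or from $Cn$ statistical queries, such that*
$$\sup_{\pi\in\mathcal P^u(\gamma,\kappa)}\mathbb ER(\check f_n)-R^*\le C\Big(\frac{\log n}n\Big)^{1/(2\kappa+\rho-1)}.$$

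Fix $\kappa>1$, $\rho<1$ and $\delta>0$, and let $d$ be large, with $\gamma=m/\rho$. Apply (2) with $b=\lceil\max(10,10/\delta)\rceil$ and the largest admissible $l$. We obtain the following picture on $\mathcal P^u(\gamma,\kappa)$.

| Resources | Exponent of the excess risk |
|---|---|
| time $O(n\log n)$, or $O(n)$ queries | $1/(2\kappa+\rho-1)$ is attained, up to a logarithm |
| $n^{2^{c(\delta)d}}$ queries | at most $1/(2\kappa+\rho-1)+\delta$ |
| time $n^{2^{C(\rho)d}}$ | the minimax value $\kappa/(2\kappa+\rho-1)$ is attained |

The exponent $1/(2\kappa+\rho-1)$ is the one found in [23] for estimating the boundary in $L^1$. So cheap procedures can locate the boundary, but they cannot convert this accuracy into the smaller excess risk that the margin assumption allows.

## 5. Proofs

Two technical lemmas are placed at the end of the section. It suffices to prove the rates for large $n$.

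### Proof of Theorem 1

*A Kraft inequality.* For every real $u$, we have $\sum_{z\in\mathbb Z}e^{-|z-u|}\le(e+1)/(e-1)<e$. Hence, for a given parent label,
$$\sum_{z_Q}e^{-H_Q}\le(k+2)e^{-k-2-2^d}\le\tfrac12\,2^{-2^d}.$$
Call a labelled tree *marked* if each node carries one additional bit, and put $H(T)=\sum_{Q\in T}H_Q$. Then
$$\sum_{T\text{ finite, marked}}e^{-H(T)}\le1.\tag{3}$$
Indeed, let $S_j$ be the supremum, over the top cube and its parent label, of the same sum for trees of height at most $j$. Each child of the top cube is either absent or carries a subtree. Thus $S_j\le2^{-2^d}(1+S_{j-1})^{2^d}$ with $S_{-1}=0$, and $S_j\le1$ by induction.

*Chaining.* Put
$$Z_f(x,y)=\mathbf 1_{f(x)\ne y}-\mathbf 1_{f^*(x)\ne y}-2\lambda\mathbf 1_{f(x)\ne f^*(x)}.$$
For two rules $f,f'$, the function $W=Z_f-Z_{f'}$ satisfies $|W|\le\frac54\mathbf 1_{f\ne f'}$. Since $e^{-u-u^2}\le1-u$ for $|u|\le1/2$, we have, for $0<\mu\le1/8$,
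$$\mathbb E\exp\big(n\mu(P-P_n)W-2n\mu^2P_n(f\ne f')\big)\le e^{n\mu PW}(1-\mu PW)^n\le1.\tag{4}$$

Let $\mu_i=2^i\lambda$, for the integers $i\geq0$ such that $\mu_i\le1/8$. For a $\lambda$-chain $T$, let $T_i$ be the subtree $\{Q:\lambda_Q\le\mu_i\}$. Put $f_i=f_{T_i}$ and $f_{-1}=f^*$. The pair $(f_{i-1},f_i)$ is determined by $T_i$ with the nodes of $T_{i-1}$ marked.

Let $t>0$. By (3), (4) and a union bound, with probability at least $1-e^{-t}$, all chains and all $i$ satisfy
$$(P-P_n)(Z_{f_i}-Z_{f_{i-1}})\le2\mu_iP_n(f_i\ne f_{i-1})+\frac{H(T_i)+t+i+1}{n\mu_i}.$$
We sum over $i$. For $i\ge1$, the set $\{f_i\ne f_{i-1}\}$ is covered by the $\Delta_Q$ with $\lambda_Q=\mu_i$. Moreover,
$$P_n(f_0\ne f^*)\le P_n(f_T\ne f^*)+\sum_{\lambda_Q>\lambda}P_n(\Delta_Q),\qquad \sum_i\frac{H(T_i)}{\mu_i}\le2\sum_Q\frac{H_Q}{\lambda_Q}.$$
As $2\lambda\le\lambda_Q$ whenever $\lambda_Q>\lambda$, we get
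$$(P-P_n)Z_{f_T}\le2\lambda P_n(f_T\ne f^*)+\operatorname{pen}_n(T)+\frac{2t+4}{n\lambda}.$$
The term $2\lambda P_n(f_T\ne f^*)$ also appears on the left, and cancels. So, for all chains at once,
$$R(f_T)-R^*-2\lambda P^X(f_T\ne f^*)\le R_n(f_T)-R_n(f^*)+\operatorname{pen}_n(T)+\frac{2t+4}{n\lambda}.$$
Apply this to the minimizing chain and bound its criterion by that of a fixed chain. Integrating in $t$ gives the oracle inequality.

*Computation.* Let $W_Q$ be the loss of $\operatorname{sign}p_{Q,z_Q}$ minus the loss of $\operatorname{sign}p_{Q^-,z_{Q^-}}$, multiplied by $\mathbf 1_Q$. These terms telescope along each branch, so
$$R_n(f_T)=R_n(1)+\sum_{Q\in T}P_nW_Q.\tag{5}$$
Up to a constant, the criterion is therefore a sum of terms $E_Q(z_{Q^-},z_Q,\lambda_Q)$, each computable in time $Cn$. Starting from the deepest cubes, compute
$$V(Q,z^-,\lambda^-)=\min\Big\{0,\ \min_{z,\ \lambda'\ge\lambda^-}\Big[E_Q(z^-,z,\lambda')+\sum_{Q'\text{ child of }Q}V(Q',z,\lambda')\Big]\Big\}.$$
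The value $0$ corresponds to leaving $Q$ out. At the root this option is removed and $\lambda'=\lambda$. There are at most $2n^d$ cubes, $(2n+1)^K$ labels and $\log_2n$ elements of $\Lambda_n$. The time bound follows. ∎

### Proof of Proposition 1

In case (ii), let $x_0$ be the centre of the ball and $N$ the gauge of $G$ about $x_0$. Put $F=N-1$ and $\gamma=2$. By symmetry, it suffices to treat $\operatorname{sign}F$. In both cases, $F$ is Lipschitz and $\operatorname{vol}\{x\in[0,1]^d:|F(x)|\le u\}\le Cu$.

For $Q$ of side $h=2^{-j}$, choose a polynomial $F_Q$ as follows. In case (i), it is the Taylor polynomial of order $\lceil\gamma\rceil-1$ at $a_Q$. In case (ii), it is an affine minorant of $F$ that touches $F$ at the centre $x_Q$ of $Q$. Obtain $z_Q$ by rounding the local coefficients of $2^{\lceil j\gamma\rceil}F_Q$. Then $\|z_Q\|_\infty\le C2^{j\gamma}$, and on $Q$,
$$|F-2^{-\lceil j\gamma\rceil}p_{Q,z_Q}|\le\varepsilon_Q:=\sup_Q|F-F_Q|+Kh^\gamma\le C_1h.$$

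Let $T$ consist of the root and of the children of every cube that meets $\{|F|\le C_1h\}$, where $h$ is the side of that cube. This set is closed under taking ancestors. Its cubes of depth $j$ lie in $\{|F|\le Ch\}$, so there are at most $Ch^{-m}$ of them. We claim that, summing over these cubes,
$$\sum\varepsilon_Q\le Ch^{\gamma-m},\qquad\sum\operatorname{vol}(Q\cap\{|F|\le\varepsilon_Q\})\le Ch^\gamma.\tag{6}$$

The claim implies the proposition. Take $i=\lceil j\gamma\rceil-\lceil(j-1)\gamma\rceil\le k+1$ in the definition of $H_Q$. Equivalence of norms on polynomials gives $H_Q\le Ch^{-\gamma}(\varepsilon_Q+\varepsilon_{Q^-})$, and the code length of the root is bounded. Also, $f_{T^j}(x)\ne\operatorname{sign}F(x)$ is possible only if $x$ belongs to a cube $Q\in T$ of depth $j$ and $|F(x)|\le\varepsilon_Q$.

In case (i), $\varepsilon_Q\le Ch^\gamma$ and (6) is immediate.

In case (ii), we may assume that $h$ is smaller than a constant. Let $\nu$ be the distributional Laplacian of $F$, which is a nonnegative measure. Homogeneity gives $\nu\{N\le t\}=t^{d-1}\nu\{N\le1\}$, and $\nu\{N\le 1\}\le C$ because $F$ is Lipschitz. Hence $\nu\{|F|\le u\}\le Cu$ for $u\le1/2$.

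Let $M(t)$ be the mean of $F-F_Q\geq0$ over the sphere with centre $x_Q$ and radius $t$. This function is convex and nondecreasing, and $M(0)=0$. By Green's formula, for almost every $t$,
$$M(t)\le tM'(t)=Ct^{2-d}\nu(\mathrm{Ball}(x_Q,t)).$$
Choose such a $t$ in $[\sqrt d\,h,2\sqrt d\,h]$. For $x\in Q$, convexity bounds $(F-F_Q)(x)$ by its mean over $\mathrm{Ball}(x,t/2)$, hence by $2^dM(t)$. Thus
$$\varepsilon_Q\le Ch^{2-d}\nu(\mathrm{Ball}(x_Q,2\sqrt d\,h))+Kh^2.$$
These balls have bounded overlap and lie in $\{|F|\le Ch\}$. This proves the first part of (6).

Finally, $Q$ is at distance at least $r_0/2$ from $x_0$, so it subtends a solid angle of at most $Ch^m$. Along each ray from $x_0$, the function $F$ has slope at least $1/\sqrt d$. So $\operatorname{vol}(Q\cap\{|F|\le\varepsilon_Q\})\le C\varepsilon_Qh^m$, which gives the second part. ∎

### Proof of Theorem 2

Let $T$ be the tree of a regular rule $f$, let $\lambda\in\Lambda_n$, and put $\omega_j=(2^{j(\gamma+m)}/n)^{1/2}$. Let $j_0$ and $J$ be the largest integers with $\omega_{j_0}\le\lambda$ and $\omega_J\le1/8$. Then $\omega_{j_0}\asymp\lambda$ and $\omega_J\asymp1$.

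Give the value $\lambda_Q=\lambda$ to the nodes of depth at most $j_0$. At depth $j\in(j_0,J]$, let $\lambda_Q$ be $\omega_j$ rounded up to a power of two. The labels of $T^J$ are at most $Bn^{\gamma/(\gamma+m)}\le n$, so $T^J$ is a $\lambda$-chain. For $j\geq1$,
$$\sum_{\operatorname{depth}Q=j}P^X(\Delta_Q)=P^X(f_{T^j}\ne f_{T^{j-1}})\le C2^{-j\gamma}.$$
Since $\omega_j2^{-j\gamma}=2^{jm}/(n\omega_j)=n^{-1/2}2^{j(m-\gamma)/2}$, Theorem 1 yields
$$\mathbb ER(\hat f_\lambda)\le R(f)+Cn^{-1/2}\sum_{j=j_0}^J2^{j(m-\gamma)/2}+2\lambda\,\mathbb EP^X(\hat f_\lambda\ne f^*).\tag{7}$$
For $\lambda=\min\Lambda_n$, the last term is at most $4n^{-1/2}$. Summing the series gives (i).

For (ii), take $f=f^*$ and write $\mathcal E_\lambda=\mathbb ER(\hat f_\lambda)-R^*$. If $\rho\ge1$, part (i) already provides a $\lambda$ for which $\mathcal E_\lambda$ has the announced order. If $\rho<1$, then (7), MA($\kappa$) and Jensen's inequality give
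$$\mathcal E_\lambda\le Cn^{-1/2}(n\lambda^2)^{-(1-\rho)/(2+2\rho)}+c_0\lambda\,\mathcal E_\lambda^{1/\kappa}.$$
Let $\lambda$ be the largest power of two that is at most $\min(1/8,1/(2c_0))\,\psi_n^{1-1/\kappa}$. Then $n\lambda^2\asymp\psi_n^{-(1+\rho)/\kappa}$, so $\lambda\in\Lambda_n$ for large $n$, and the first term is at most $C\psi_n$. By Young's inequality, the second is at most $(\psi_n+\mathcal E_\lambda)/2$. Hence $\mathcal E_\lambda\le C\psi_n$.

It remains to select $\lambda$. We use Theorem 3 of Lecué [18]. It states that, under MA($\kappa$), the ERM over $M$ fixed rules with smallest excess risk $\mathcal E$ has expected excess risk at most
$$\mathcal E+C\Big(\sqrt{\mathcal E^{1/\kappa}\log M/n}+(\log M/n)^{\kappa/(2\kappa-1)}\Big).$$
By Young's inequality, this is at most $2\mathcal E+C(\log M/n)^{\kappa/(2\kappa-1)}$. Apply it conditionally on the first half of the sample, with $M\le\log_2n$. The remainder is $o(\psi_n)$. ∎

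### Proof of Proposition 2

Take $\lambda=\min\Lambda_n$. For each cube and each pair of labels, query $(1+W_Q)/2$ and $\mathbf 1_{\Delta_Q}$. With $\delta_Q=P^X(\Delta_Q)$, this gives estimates that satisfy
$$|\hat W_Q-PW_Q|\le2/n+\sqrt{\delta_Q/n},\qquad|\hat\delta_Q-\delta_Q|\le\delta_Q/2+1/n.$$
Run the dynamic program with these estimates in place of the empirical means.

If $\lambda_Q=\lambda$, the first error is at most $9/(4n\lambda)$. If $\lambda_Q>\lambda$, it is at most $\lambda_Q\delta_Q+1/(2n\lambda_Q)$. Since $H_Q\ge2$, the estimated term of each node lies between $PW_Q$ and $PW_Q$ plus a constant times its contribution to $\operatorname{pen}(T)$.

By the population version of (5), the output has risk at most $R(f_T)+C\operatorname{pen}(T)$ for every $\lambda$-chain $T$. The chain used to prove Theorem 2 gives the result. ∎

### Proof of Theorem 3

*A kernel.* We need a compactly supported, piecewise polynomial function $\phi$ such that
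$$\phi=-1\text{ on }[-1,1],\qquad|\phi|\le1/4\text{ elsewhere},\qquad\int t^i\phi(t)\,dt=0\quad(0\le i\le b).\tag{8}$$
For $t_0>1$, take $\phi(t)=-\mathbf 1_{|t|\le1}+u(t/t_0)\mathbf 1_{t_0\le t\le2t_0}$, where $u$ is the polynomial of degree at most $b$ determined by the moment conditions. These conditions prescribe moments of order $O(1/t_0)$ for $u$ on $[1,2]$. So $|u|\le1/4$ on $[1,2]$ when $t_0$ is large.

*The family of laws.* Split the first $2b(l+1)$ coordinates of $\xi\in\mathbb R^m$ into blocks $\xi_0,\dots,\xi_l\in\mathbb R^{2b}$. Put
$$\Phi_\vartheta(\xi)=\langle\vartheta,\xi_0\otimes\dots\otimes\xi_l\rangle,\qquad\vartheta\in\Theta=[-1,1]^{(2b)^{l+1}}.$$
Let $\chi$ be smooth, with values in $[0,1]$ and compact support in $(0,3)^m$, and equal to $1$ on $[1,2]^m$. Put $s=n^{-3/b}$ and $G_\vartheta=\chi\,(s^2-\Phi_\vartheta^2)$. There is a constant $B_0\ge1$ with $|G_\vartheta|\le B_0$, and the derivatives of each order are uniformly bounded too.

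Divide $[0,1]^m$ into cubes $Q$ of side $3h$, with local coordinates $\xi\in[0,3]^m$. Draw $\theta=(\theta_Q)$ with independent components, uniform on $\Theta$. Put
$$g_\theta=\tfrac12+w\,G_{\theta_Q}(\xi)\ \text{ on }Q,\qquad w=c_1h^\gamma,\qquad v=2B_0w.$$
For a small constant $c_1$, we have $v\le1/2$, and $g_\theta\in\Sigma_m(\gamma,L)$ takes its values in $[1/4,3/4]$.

Write $\zeta=(x_d-1/2)/w$. We use three regions:

- the *band* $\{|x_d-1/2|\le v/2\}$;
- the *layer* $\{\xi\in[1,2]^m,\ 0<\zeta<s^2\}$, which lies in the band;
- the *background*, which is the rest of the band.

With $\sigma(\zeta)=(s^2-\zeta)^{1/2}$ and $a=v^{\kappa-1}/4$, define
$$r_\theta(x)=\begin{cases}\operatorname{sign}(x_d-1/2)&\text{outside the band},\\ \frac12+\phi\big(\Phi_{\theta_Q}(\xi)/\sigma(\zeta)\big)&\text{on the layer},\\ a\operatorname{sign}(x_d-g_\theta(x'))&\text{on the background}.\end{cases}$$
On the layer, $x_d<g_\theta(x')$ exactly when $|\Phi_{\theta_Q}(\xi)|<\sigma(\zeta)$. There, $r_\theta$ equals $-1/2$ below the graph and belongs to $[1/4,3/4]$ above it. So the Bayes rule is $\operatorname{sign}(x_d-g_\theta(x'))$ almost everywhere.

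For (1), take $h=1/3$ and let $P^X$ be uniform on the complement of the background. Its density there is between $1$ and $2$. Also $|r_\theta|\ge1/4$ a.s., so MA($\kappa$) holds for every $\kappa$ with $c_0=8$.

For (2), take $P^X$ uniform and choose $h$ so that $w\asymp(n\log^2n)^{-1/(2\kappa+\rho-1)}$. A rule that differs from $f^*$ on a set of volume $u$ has excess risk at least $\max(au,u-v)$. Separating the cases $u\ge2v$ and $u<2v$, we see that this is at least $2^{-\kappa-1}u^\kappa$. Again MA($\kappa$) holds with $c_0=8$.

In both cases, denote the resulting law by $\pi_\theta$.

*One query.* Let $\pi_0$ have the same marginal. Its regression function $r_0$ equals $1/2$ on the layer and $\mathbb E_\theta r_\theta$ elsewhere. Fix a query $q$, and put $q_1(x)=(q(x,1)-q(x,-1))/2$. Then
$$\int q\,d\pi_\theta-\int q\,d\pi_0=\int q_1(r_\theta-r_0)\,dP^X=I_1+I_2,$$
where $I_1$ and $I_2$ are the integrals over the layer and over the background.

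Let $p$ be the largest even integer not exceeding $b^l/2$. Apply Lemma 2 for each $Q$ and each $\zeta$. By Minkowski's inequality, $\|I_1\|_{L^p(\theta)}\le Cs^{2b/5}=Cn^{-6/5}$. Therefore
$$\mathbb P_\theta\big(|I_1|>1/(2n)\big)\le Cn^{-p/5}.$$

In case (1), $I_2=0$. In case (2), let $S_Q$ be the integral of $q_1^2$ over the part of the background above $Q$, and put $S=\sum S_Q$. Conditioning on $X$ gives $\operatorname{Var}_{\pi_\theta}q\ge(1-a^2)S\ge15S/16$.

Moreover, $I_2$ is a sum of independent centred variables, one for each $Q$. By the Cauchy–Schwarz inequality, they are bounded by $2a(v(3h)^mS_Q)^{1/2}$. As $a^2vh^m\asymp w^{2\kappa+\rho-1}\asymp1/(n\log^2n)$, Hoeffding's inequality gives
$$\mathbb P_\theta\Big(|I_2|>\sqrt{S/(5n)}\Big)\le2e^{-c\log^2n}.$$

Both thresholds are at most $\tau_n(q)/2$. So in both cases $\int q\,d\pi_0$ is an admissible answer under $\pi_\theta$, except with $\theta$-probability at most $Cn^{-p/5}$.

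*The whole procedure.* Condition on the internal randomness of the procedure, and run it with the exact answers under $\pi_0$. Its queries and its output $f$ then do not depend on $\theta$. Under $\pi_\theta$, give these answers whenever they are admissible, and exact answers otherwise. Since $p\ge b^l/2-2$ and $b^l\ge100$, the output differs from $f$ with probability at most
$$Cn^{b^l/20-p/5}\le Cn^{-4}.$$

For $\xi\in[1,2]^m$, the variable $\Phi_{\theta_Q}(\xi)$ is a sum of independent symmetric uniform variables with half-widths in $[1,2^{l+1}]$. Its density is symmetric, unimodal, at most $1/2$, and supported in a fixed interval. So at each point of the layer, the Bayes label is $-1$ with a probability between $c\sigma(\zeta)$ and $s\leq1/2$.

Whatever the value of $f$ at that point, it is thus wrong with probability at least $c\sigma(\zeta)$. The average excess risk of $f$ is at least
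$$c\,w\int_0^{s^2}\sigma(\zeta)\,d\zeta\ge c\,ws^3=c\,w\,n^{-9/b}.$$
This is much larger than $n^{-4}$, and both (1) and (2) follow. ∎

**Remark 1.** The classical minimax lower bound of [19, 22] holds for our classes by a simpler form of this construction. Remove the layer, replace $G_{\theta_Q}$ by $\pm\chi$, and take $w\asymp n^{-1/(2\kappa+\rho-1)}$. Neighbouring laws have squared Hellinger distance $O(a^2wh^m)=O(1/n)$. Assouad's lemma then gives the bound $c\,aw\asymp w^\kappa$ on $\mathcal P^u(\gamma,\kappa)$. For $\rho\ge1$, use $\mathcal P^u(\gamma,1)\subset\mathcal P^u(\gamma,\kappa)$.

### Proof of Corollary 1

Take $b=\lfloor9\max(2,1+\rho)\rfloor+1$ and $l=\lfloor m/(2b)\rfloor-1$. Then $9/b<\min(1/2,1/(1+\rho))$, so $n^{-9/b}$ is polynomially larger than $\psi_n$.

Since $\rho\ge1/2$, we have $19\le b\le38\rho$, and hence $l\ge\gamma/76-2$. On the other hand, $K\le(e(2+\rho))^\gamma\le b^\gamma$. For $\gamma\ge608$, we get $l\geq2$ and
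$$b^l/20\ge b^{\gamma/76-4}\ge K^{1/152}.$$
Now apply (1). ∎

### Proof of Theorem 4

We refine a polynomial from coarse to fine scales. A candidate is judged by looking for a region where the labels contradict it, in the spirit of the certificates of [11].

*The procedure.* Here $Q$ is a dyadic cube of $[0,1]^m$, of side $h=2^{-j}$. Polynomials have degree less than $\gamma$, and $\|\cdot\|_Q$ is the $\ell^1$ norm of their local coefficients. A *grid polynomial* has its local coefficients in $h^\gamma\mathbb Z$. We choose constants in the following order.

- Choose $A_1$ such that some grid polynomial $p_Q^\circ$ always satisfies $\sup_Q|p^\circ_Q-g|\le A_1h^\gamma$.
- Choose $j_1$ such that $(2A_1+1)2^{-j_1\gamma}\le1/4$.
- Choose $A_2\ge2^{j_1\gamma}$ and $c_2>0$ such that, whenever $\|u\|_Q>A_2h^\gamma$, either $u$ or $-u$ is at least $(2A_1+1)h^\gamma$ on a subset of $Q$ of volume $c_2h^m$. This is possible by equivalence of norms.

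We construct polynomials $p_Q$, and call $Q$ *accurate* if $\sup_Q|p_Q-g|\le(A_1+A_2)h^\gamma$. At depth $j_1$, put $p_Q=1/2$. All these cubes are accurate.

At greater depths, let $\mathcal N_Q$ be the set of grid polynomials $p$ with $\|p-p_{Q^-}\|_Q\le A_3h^\gamma$. For a large constant $A_3$, this set is nonempty, has bounded size, and contains $p_Q^\circ$ whenever $Q^-$ is accurate. Put
$$S(p,p')=\{x\in[0,1]^d:\ x'\in Q,\ p(x')+A_1h^\gamma<x_d<p'(x')-A_1h^\gamma\}.$$
Let $p_Q$ minimize over $\mathcal N_Q$ the score
$$\max_{p'\in\mathcal N_Q}\max\big\{P_n[Y\mathbf 1_{S(p',p)}],\ -P_n[Y\mathbf 1_{S(p,p')}]\big\}.$$
Stop at the largest depth $J$ with $n2^{-J\gamma(2\kappa+\rho-1)}\ge A_4\log n$, where $A_4\geq1$ is a large constant. Output $\operatorname{sign}(x_d-p_Q(x'))$, where $Q\ni x'$ has depth $J$.

Each level takes time $Cn$, and there are at most $Cn$ cubes in total. This gives the stated costs.

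*The risk.* Put $v_j=2^{-j(\gamma+m)}$, so that $nv_j\ge A_4\log n$ for $j\le J$. The sets used at depth $j$ have volume at most $Cv_j$. They belong to a deterministic family of size $n^C$, because all the polynomials are uniformly bounded on their cubes.

By Bernstein's inequality, with probability at least $1-1/n$, all the corresponding means are within $t_j=C(v_j\log n/n)^{1/2}$ of their expectations. The same accuracy holds for statistical queries. We work on this event.

Suppose that $Q^-$ is accurate and $Q$ is not. The sets $S(p',p_Q^\circ)$ lie below the graph of $g$, and the sets $S(p^\circ_Q,p')$ lie above it. So the score of $p_Q^\circ$, and hence that of $p_Q$, is at most $t_j$.

Also $\|p_Q-p_Q^\circ\|_Q>A_2h^\gamma$. By the choice of $A_2$ and $j_1$, one of the sets $S(p_Q^\circ,p_Q)$ and $S(p_Q,p_Q^\circ)$ has volume at least $c_2v_j$. On this set $r$ has the sign that increases the score of $p_Q$. It therefore contains a set $S$ of volume $c_2v_j$ with $\int_S|r|\le2t_j$.

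Let $N_j$ be the number of such cubes at depth $j$. Apply MA($\kappa$) to the rule obtained by reversing $f^*$ on the union of the corresponding sets $S$. If $N_j\ge1$, we get
$$(N_jv_j)^{\kappa-1}\le C\Big(\frac{\log n}{nv_j}\Big)^{1/2}.$$
For $\kappa=1$ and $A_4$ large, this forces $N_j=0$. For $\kappa>1$, summing a geometric series gives $\sum_{j\le J}N_jv_j\le C2^{-J\gamma}$.

Follow any branch of cubes. If its first inaccurate cube has depth $j$, the final polynomial is within $C2^{-j\gamma}$ of $g$, since the corrections decrease geometrically. If it has no inaccurate cube, the error is at most $C2^{-J\gamma}$. Hence
$$R(\check f_n)-R^*\le\operatorname{vol}\{\check f_n\ne f^*\}\le C2^{-J\gamma}+C\sum_jN_jv_j\le C2^{-J\gamma}.$$
The complement of the event contributes at most $1/n$. ∎

### Technical lemmas

Distances from random rank-one tensors to subspaces have been studied in smoothed analysis [3, 1]. We need a power of $t$ that does not deteriorate with the order of the tensor, and we give a direct proof.

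**Lemma 1.** *Let $U=\xi_1\otimes\dots\otimes\xi_l$, with independent factors uniform on $[1,2]^{2b}$. For every linear subspace $V$ of dimension at most $b^l/2$ and every $t>0$,*
$$\mathbb P(\operatorname{dist}(U,V)\le t)\le Ct^{2b/5},$$
*where $C$ depends only on $b$ and $l$.*

*Proof.* We show by induction on $l$ that every measurable set $E\subset([1,2]^{2b})^l$ of volume $\varepsilon>0$ contains an ordered family of $b^l$ points with the following property: the tensor of each point is at distance at least $c\,\varepsilon^{5/(4b)}$ from the span of the preceding tensors.

The $\delta$-neighbourhood of a subspace of dimension less than $b$ meets $[1,2]^{2b}$ in volume at most $C\delta^b$. So, in a set of volume $\beta$, one can choose $b$ points greedily with successive distances at least $c\beta^{1/b}$. This settles the case $l=1$.

For $l>1$, let $\beta(\alpha)$ be the volume of the set of $\xi_1$ whose section of $E$ has volume at least $\alpha$. We have
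$$\int_0^1\beta(\alpha)\,d\alpha=\varepsilon,\qquad\int_0^\infty\min\{1,(\varepsilon/6\alpha)^{5/4}\}\,d\alpha=\tfrac56\varepsilon.$$
So $\beta(\alpha)\ge(\varepsilon/6\alpha)^{5/4}$ for some $\alpha\in(0,1]$. Choose $b$ points $\xi_1$ greedily in the corresponding set. Apply the induction hypothesis in each of their sections, and order the resulting points lexicographically.

For a given point, take the tensor product of the two Gram–Schmidt unit vectors, one for $\xi_1$ and one for the remaining factors. This unit vector is orthogonal to all the preceding tensors. Its inner product with the current tensor is at least
$$c\,\beta(\alpha)^{1/b}\alpha^{5/(4b)}\ge c\,\varepsilon^{5/(4b)}.$$
This completes the induction.

Now take $E=\{\operatorname{dist}(U,V)\le t\}$, with $t\le1$, and put $N=b^l$. The exterior product of the $N$ chosen tensors has norm at least $(c\,\varepsilon^{5/(4b)})^N$. Expand it after writing each tensor as an element of $V$ plus a vector of norm at most $t$. Every nonzero term has at least $N/2$ factors of the second kind, so the norm is at most $Ct^{N/2}$. Hence $\varepsilon\le Ct^{2b/5}$. ∎

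**Lemma 2.** *Let $\phi$ be the kernel in (8), let $\vartheta$ be uniform on $\Theta$, and let $p\le b^l/2$ be a positive even integer. For every measurable $q$ with $|q|\le1$ and every $\sigma>0$,*
$$\Big\|\int_{[1,2]^m}q(\xi)\,\phi\big(\Phi_\vartheta(\xi)/\sigma\big)\,d\xi\Big\|_{L^p(\vartheta)}\le C\sigma^{2b/5}.$$

*Proof.* We first show that, for $\omega\ne0$,
$$\Big\|\int_{[1,2]^m}q\,e^{\mathrm i\omega\Phi_\vartheta}\Big\|_{L^p(\vartheta)}\le C|\omega|^{-2b/5}.\tag{9}$$
The uniform density on $\Theta$ is bounded by a constant times the standard Gaussian density, so we may take $\vartheta$ Gaussian. Expand the $p$-th power with independent uniform points $\xi^{(1)},\dots,\xi^{(p)}$, and integrate in $\vartheta$. The $p$-th moment is at most
$$\mathbb E\exp\Big(-\frac{\omega^2}2\Big\|\sum_{i=1}^p\pm\,\xi_0^{(i)}\otimes U_i\Big\|^2\Big),\qquad U_i=\xi_1^{(i)}\otimes\dots\otimes\xi_l^{(i)},$$
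with fixed signs. Conditionally on the $U_i$, this expectation splits into $2b$ equal factors, one for each coordinate of $\xi_0$. Each factor is
$$\mathbb E\exp\Big(-\frac{\omega^2}2\Big\|\sum_i\pm u_iU_i\Big\|^2\Big),$$
where the $u_i$ are independent and uniform on $[1,2]$.

Let $\delta_i$ be the distance from $U_i$ to the span of $U_1,\dots,U_{i-1}$. If $\delta_i>0$, the coordinate of $\sum\pm u_iU_i$ along the corresponding Gram–Schmidt vector is $\pm\delta_iu_i$ plus a function of $u_{i+1},\dots,u_p$. Integrating successively in $u_1,u_2,\dots$ bounds the factor by $\prod_i\min\{1,C/(|\omega|\delta_i)\}$. By Lemma 1 and integration of the tail,
$$\mathbb E\Big[\min\{1,C/(|\omega|\delta_i)\}^{2b}\ \Big|\ U_1,\dots,U_{i-1}\Big]\le C|\omega|^{-2b/5}.$$
Taking these conditional expectations one after another proves (9).

By (8), the Fourier transform of $\phi$ satisfies $|\hat\phi(\omega)|\le C\min(1,|\omega|^b)$. Let $\phi_\epsilon$ be the convolution of $\phi$ with a centred Gaussian density of variance $\epsilon$. Fourier inversion, Minkowski's inequality and (9) bound the norm in the lemma, with $\phi_\epsilon$ in place of $\phi$, by
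$$C\int|\hat\phi(\omega)|\,|\omega/\sigma|^{-2b/5}\,d\omega\le C\sigma^{2b/5}.$$
As $\epsilon\to0$, the functions $\phi_\epsilon$ converge boundedly to $\phi$ outside a finite set. For $\vartheta\ne0$, the level sets of $\Phi_\vartheta$ have measure zero. Dominated convergence finishes the proof. ∎

## References

[1] Anari, N., Daskalakis, C., Maass, W., Papadimitriou, C., Saberi, A. and Vempala, S. (2018). Smoothed analysis of discrete tensor decomposition and assemblies of neurons. arXiv:1810.11896.

[2] Audibert, J.-Y. and Bousquet, O. (2007). Combining PAC-Bayesian and generic chaining bounds. *J. Mach. Learn. Res.* **8** 863–889.

[3] Bhaskara, A., Charikar, M., Moitra, A. and Vijayaraghavan, A. (2014). Smoothed analysis of tensor decompositions. In *STOC 2014*.

[4] Binev, P., Cohen, A., Dahmen, W. and DeVore, R. (2014). Classification algorithms using adaptive partitioning. *Ann. Statist.* **42** 2141–2163.

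[5] Brunel, V.-E. (2012). Adaptive estimation of convex sets and convex polytopes from noisy data. arXiv:1211.3224.

[6] Castro, R. and Nowak, R. (2008). Minimax bounds for active learning. *IEEE Trans. Inform. Theory* **54** 2339–2353.

[7] Cesa-Bianchi, N., Gaillard, P., Gentile, C. and Gerchinovitz, S. (2017). Algorithmic chaining and the role of partial feedback in online nonparametric learning. In *COLT 2017*.

[8] Chandrasekaran, V., Wakin, M., Baron, D. and Baraniuk, R. (2009). Representation and compression of multidimensional piecewise functions using surflets. *IEEE Trans. Inform. Theory* **55** 374–400.

[9] Diakonikolas, I. and Kane, D. (2022). Near-optimal statistical query hardness of learning halfspaces with Massart noise. In *COLT 2022*.

[10] Diakonikolas, I., Kane, D. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. In *FOCS 2017*.

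[11] Diakonikolas, I., Kontonis, V., Tzamos, C. and Zarifis, N. (2020). Learning halfspaces with Tsybakov noise. Preprint.

[12] Feldman, V., Grigorescu, E., Reyzin, L., Vempala, S. and Xiao, Y. (2017). Statistical algorithms and a lower bound for detecting planted cliques. *J. ACM* **64**.

[13] Gaillard, P. and Gerchinovitz, S. (2015). A chaining algorithm for online nonparametric regression. In *COLT 2015*.

[14] Hanneke, S., Wang, H. and Xu, M. (2026). Optimal learning under Tsybakov noise. arXiv:2608.08416.

[15] Kearns, M. (1998). Efficient noise-tolerant learning from statistical queries. *J. ACM* **45** 983–1006.

[16] Kim, Y., Ohn, I. and Kim, D. (2021). Fast convergence rates of deep neural networks for classification. *Neural Networks* **138** 179–197.

[17] Kur, G. and Putterman, E. (2022). An efficient minimax optimal estimator for multivariate convex regression. arXiv:2205.03368.

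[18] Lecué, G. (2007). Optimal rates of aggregation in classification under low noise assumption. *Bernoulli* **13** 1000–1022.

[19] Mammen, E. and Tsybakov, A.B. (1999). Smooth discrimination analysis. *Ann. Statist.* **27** 1808–1829.

[20] Scott, C. and Nowak, R. (2003). Near-minimax optimal classification with dyadic classification trees. In *NIPS 16*.

[21] Scott, C. and Nowak, R. (2006). Minimax-optimal classification with dyadic decision trees. *IEEE Trans. Inform. Theory* **52** 1335–1353.

[22] Tsybakov, A.B. (2004). Optimal aggregation of classifiers in statistical learning. *Ann. Statist.* **32** 135–166.

[23] Tsybakov, A.B. and van de Geer, S. (2005). Square root penalty: adaptation to the margin in classification and in edge estimation. *Ann. Statist.* **33** 1203–1224.
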